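# Linear Lax pair tensors in arbitrary dimensions and their minimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any $m\times m$ Lax pair, affine in the momenta, of a classical system with $n$ degrees of freedom gives a single Lax tensor of the Jacobi geometry that is linear and homogeneous in the momenta. The tensor has size $m2^{\lfloor n/2\rfloor}$. The periodic Toda lattice shows that this size is optimal in every dimension $n\ge3$. An exponential lower bound holds for every system and every linear Lax tensor that is invertible on an orbit released from rest. For the open Toda and Calogero–Moser systems with $n\ge3$, a self-adjoint $n\times n$ tensor with the standard spectrum exists exactly when $n=3$. The three-particle case is applied to four-dimensional spacetimes.

## 1. Introduction

In this paper we bring the Lax representations of Jacobi geometries into a form that is linear and homogeneous in the momenta, and we determine how large the resulting matrices must be. Linearity is the basic requirement of Rosquist's tensorial Lax equation [1]. It was met for the three-particle open Toda lattice in [2], by canonical transformations special to that system. Goliath, Karlovini and Rosquist [3] then found a general recipe, based on the Jacobi metric and coupling-constant metamorphosis [4]. For $n$ degrees of freedom their recipe needs an $n\times n$ Lax pair. Its output contains the square root of the Hamiltonian and therefore involves two dynamical tensors.

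Later work has relaxed the problem in two ways. Cariglia, Frolov, Krtouš and Kubizňák [5] allow any dependence on the momenta. They also introduce Clifford-valued Lax tensors, the simplest being $\gamma^\alpha p_\alpha$. Cariglia and Gibbons [6] keep linearity for the Toda chain by Eisenhart lifts, which add dimensions and change the geometry. To our knowledge, neither a linear recipe on the Jacobi geometry itself nor a lower bound on its size has been given.

We obtain the following results.

- The square root and the condition $m=n$ can both be removed, without changing the geometry or the spectrum (Theorem 1).
- The exponential factor that this introduces is forced, for every system, on any linear Lax tensor with a small kernel on an orbit released from rest (Theorem 2).
- For periodic Toda lattices with an odd number of particles, no linear tensor with the same spectrum is smaller than ours, even locally (Theorem 3).
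- For the open Toda and Calogero–Moser systems, we find the least self-adjoint size within a factor of two, and exactly for Toda chains of even length. Rosquist's $n\times n$ form fails for $n\ge5$, but can be attained over $\mathbb C$ for $n=3$ (Theorems 4 and 5).

Several tools are borrowed. Linearising a quadratic form by Clifford matrices is Dirac's idea, and it is used for determinantal representations in [7]. The topological method of section 3 comes from work on linear families of matrices by Adams, Lax and Phillips [8] and by Friedland, Robbin and Sylvester [9]; see also [10]. Hermitian determinantal representations of smooth cubic surfaces are classified in [11].

## 2. Passing to Jacobi time without a square root

Let $H=\frac12h^{\alpha\beta}p_\alpha p_\beta+V(q)$, with $h$ positive definite and $n\ge2$. Suppose that there are complex $m\times m$ matrices with

$$L=L^\alpha p_\alpha+K,\qquad A=A^\alpha p_\alpha+D,\qquad \{L,H\}=[L,A],\tag{1}$$

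where $L^\alpha,K,A^\alpha,D$ depend only on $q$. Fix an energy $E$ and a component $M$ of $\{V<E\}$. Put

$$\Omega^2=2(E-V),\qquad g=\Omega^2h,\qquad \mu=\sqrt{g^{\alpha\beta}p_\alpha p_\beta},\qquad H_J=\tfrac12\mu^2 .$$

A dot will denote the bracket with $H_J$. We also write $L_*=L^\alpha p_\alpha$, $A_*=\Omega^{-2}A^\alpha p_\alpha$ and $D_*=\Omega^{-2}D$.

Since $H_J-\frac12=\Omega^{-2}(H-E)$, equation (1) on the surface $\mu=1$ reads

$$\dot L_*+\mu\dot K=[L_*+\mu K,\;A_*+\mu D_*].$$

Both sides are homogeneous of degree two, so this holds for all $p\neq0$. Its even and odd parts in $p$ give the equations found in [3]:

$$\dot L_*=[L_*,A_*]+\mu^2[K,D_*],\qquad \dot K=[L_*,D_*]+[K,A_*].\tag{2}$$

Hence the polynomials $f_\pm=\det(\lambda-L_\pm)$, where $L_\pm=L_*\pm\mu K$, are conserved.

Assume that $M$ is a spin manifold. This is always true locally, and it is true globally in all our examples. Clifford multiplication $\gamma(p)$ on spinors is a Hermitian matrix of size $2^{\lfloor n/2\rfloor}$, linear in $p$. It is parallel along geodesics [5], so that

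$$\gamma(p)^2=\mu^2,\qquad \dot\gamma(p)=[\gamma(p),C],$$

where $C$ is the spin connection evaluated on the velocity. For $h=\delta$ and constant Dirac matrices $\gamma_\alpha$,

$$\gamma(p)=\Omega^{-1}\gamma_\alpha p_\alpha,\qquad C=-\tfrac14\Omega^{-4}[\gamma_\alpha p_\alpha,\gamma_\beta\partial_\beta V].$$

We now replace $\mu$ by $\gamma(p)$:

$$\mathcal L=L_*\otimes1+K\otimes\gamma(p),\qquad \mathcal A=A_*\otimes1+D_*\otimes\gamma(p)+1\otimes C.\tag{3}$$

Both matrices are linear and homogeneous in $p$. Their commutator is

$$\big([L_*,A_*]+\mu^2[K,D_*]\big)\otimes1+\big([L_*,D_*]+[K,A_*]\big)\otimes\gamma(p)+K\otimes[\gamma(p),C].$$

By (2), this says that

$$\dot{\mathcal L}=[\mathcal L,\mathcal A].\tag{4}$$

## 3. The Lax pair tensors and their size

A *linear Lax tensor of size $N$* consists of a complex vector bundle $W$ of rank $N$, a connection $\mathcal D$ on $W$, and an $\operatorname{End}W$-valued vector field $\mathcal L^\alpha$ with

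$$\mathcal D^{(\alpha}\mathcal L^{\beta)}=0.$$

In a local frame this is equation (4), with $\mathcal L=\mathcal L^\alpha p_\alpha$ and with $\mathcal A$ the connection matrix evaluated on the velocity. Each $\operatorname{Tr}\mathcal L^k$ defines a Killing tensor of rank $k$. For $W=TM$ we recover the equation of [1], whose second tensor is the difference between $\mathcal D$ and the Levi-Civita connection.

We call the tensor *self-adjoint* if $\mathcal L$ is Hermitian for a positive definite fibre metric. We say that it *represents $L$* if, at each $(q,p)$, each of its eigenvalues is an eigenvalue of $L_+$ or $L_-$. Both signs are needed, because $\mathcal L$ is odd in $p$ and $L_+(-p)=-L_-(p)$.

The matrices (3) define such a tensor on the product of $\mathbb C^m$ with the spinor bundle. The eigenvalues $\pm\mu$ of $\gamma(p)$ have equal multiplicities, and on the two eigenspaces $\mathcal L$ acts as $L_\pm$.

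Sometimes the size can be halved. Let $n$ be even, and let $\varepsilon$ be a constant involution that commutes with $L^\alpha,A^\alpha$ and anticommutes with $K,D$. Then the product of $\varepsilon$ with the chirality operator is a traceless involution commuting with $\mathcal L$ and $\mathcal A$, and we may restrict to one of its eigenspaces. We have proved:

**Theorem 1.** *For any $m$ and any $n\ge2$, the pair (1) gives a linear Lax tensor of $(M,g)$ of size $m2^{\lfloor n/2\rfloor}$, with*

$$\det(\lambda-\mathcal L)=(f_+f_-)^{2^{\lfloor n/2\rfloor-1}}.$$

*It is self-adjoint if $L$ is Hermitian. If $n$ is even and $\varepsilon$ exists, there is also a tensor of half this size representing $L$.*

For the lower bounds we use three standard facts [12, 13].

- Let $\eta$ be the complexified tautological line bundle on $\mathbb{RP}^d$, and put $\sigma=\eta-1$. The group $\tilde K(\mathbb{RP}^d)$ is cyclic of order $2^{\lfloor d/2\rfloor}$, generated by $\sigma$, and $\sigma^2=-2\sigma$.
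- The reduced complex K-group of an odd-dimensional sphere vanishes.
- Grothendieck's gamma series $\Gamma_t$ turns sums into products, and $\Gamma_t(\sigma)=1+\sigma t$. For a bundle $F$ of rank $\nu$, the series $\Gamma_t(F-\nu)$ has degree at most $\nu$.

**Lemma 1.** *Let $\mathbb C^N=Y_+(p)\oplus Y_0(p)\oplus Y_-(p)$ depend continuously on $p\in S^{n-1}$, with $Y_\pm(-p)=Y_\mp(p)$ and $Y_0(-p)=Y_0(p)$. Let $\dim Y_\pm=k\ge1$ and $\dim Y_0=\nu$.*

*(a) If $\nu=0$, then $2^{\lfloor n/2\rfloor}$ divides $N$.*

*(b) In all cases, $(N+\nu)2^\nu\ge2^{\lfloor n/2\rfloor}$.*

*(c) If $n\ge4$, $\nu\le1$ and $Y_+$ is a sum of line bundles, then $N\equiv0$ or $\pm1$ modulo $2^{\lfloor(n+1)/2\rfloor}$. In particular, $N\ne n$ when $n\ge5$.*

*Proof.* (a) Let $I(p)$ act as $\pm1$ on $Y_\pm(p)$. The map

$$(p\cos\theta,\sin\theta)\mapsto I(p)\cos\theta+i\sin\theta,\qquad |\theta|\le\pi/2,$$

is an odd continuous map from $S^n$ to $GL_N(\mathbb C)$. It trivialises $N\eta$ on $\mathbb{RP}^n$, so $N\sigma=0$.

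(b) Restrict to $S^{2s-1}$, where $s=\lfloor n/2\rfloor$. There $Y_+$ is stably trivial. On $\mathbb{RP}^{2s-1}$, the bundle $Y_+\oplus Y_-$ is the direct image of $Y_+$ under the double covering, so its class is $k(1+\eta)$. Therefore

$$[Y_0]-\nu=-k\sigma.\tag{5}$$

The coefficient of $t^{\nu+1}$ in $(1+\sigma t)^{-k}$ must vanish. Thus $2^{s-1}$ divides $2^\nu\binom{k+\nu}{\nu+1}$. By Kummer's theorem, a prime power dividing $\binom ab$ is at most $a$. Hence $2^{s-1}\le2^\nu(k+\nu)$, which is the claim because $N=2k+\nu$.

(c) Complex line bundles on $S^{n-1}$ are trivial for $n\ge4$, so (5) holds on all of $\mathbb{RP}^{n-1}$. The only complex line bundles on that space are $1$ and $\eta$. Thus $k\sigma=0$, or else $\nu=1$ and $(k+1)\sigma=0$. Since $\sigma$ has order $2^{\lfloor(n-1)/2\rfloor}$, the congruence follows. Finally, $1<n<2^{\lfloor(n+1)/2\rfloor}-1$ for $n\ge5$. ∎

The boundary of a Jacobi geometry supplies such a splitting. Let $q_0\in\partial M$ satisfy $V(q_0)=E$ and $dV(q_0)\ne0$, and let $\mathcal L$ be any linear Lax tensor on $M$. Write $\chi(q,p)$ for its characteristic polynomial at a unit covector, that is, at a point of $\{H=E\}$ with $p\ne0$. Let $\chi_0$ be the constant value of $\chi$ on the orbit released from rest at $q_0$.

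Let $\phi_t$ be the flow of $H$, and fix a small $\delta>0$. Near $(q_0,0)$ we have $\chi=\chi\circ\phi_\delta$ at every point whose orbit avoids $p=0$ up to time $\delta$. The remaining points lie in a smooth image of an $n$-dimensional manifold, while the energy surface has dimension $2n-1>n$. By continuity, the identity therefore holds wherever $p\ne0$. As $q\to q_0$, all unit covectors tend to $(q_0,0)$. Hence

$$\chi(q,p)\to\chi_0\quad\text{uniformly over unit covectors }p.$$

Since $\mathcal L$ is odd in $p$, the roots of $\chi_0$ are symmetric under $\lambda\mapsto-\lambda$. Choose a line through $0$ in $\mathbb C$ that avoids the nonzero roots. For $q$ close to $q_0$, define $Y_0$ and $Y_\pm$ as the spectral subspaces of $\mathcal L(q,p)$ for the eigenvalues near $0$ and near the roots on either side of this line. If $\chi_0$ has simple roots, $Y_+$ is a sum of line bundles. Lemma 1 now gives a result that assumes nothing about the origin of $\mathcal L$.

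**Theorem 2.** *Let a linear Lax tensor of size $N$ on any Jacobi geometry have zero as an eigenvalue of algebraic multiplicity $\nu<N$ on the orbit released from rest at a regular boundary point. Then*

$$(N+\nu)2^\nu\ge2^{\lfloor n/2\rfloor}.$$

*If $\nu=0$, then $N$ is a multiple of $2^{\lfloor n/2\rfloor}$. If $n\ge5$, no tensor of size $n$ has simple spectrum on such an orbit.*

The tensor $\gamma(p)$ attains the bound with $\nu=0$.

## 4. Examples

We consider $m$ particles on a line, with the standard Lax pairs [3, 14]. In each case $L_*=\operatorname{diag}(p_1,\dots,p_m)$, the matrix $K$ is Hermitian with zero diagonal, and $V=\sum_{i<j}|K_{ij}|^2$.

- For the open Toda lattice, $K_{i,i+1}=e^{q^i-q^{i+1}}$ for $i<m$, and the other entries above the diagonal vanish.
- The periodic Toda lattice has in addition $K_{m1}=K_{1m}=e^{q^m-q^1}$.
- For the Calogero–Moser system, $K_{jk}=i/(q^j-q^k)$, with $q^1<\dots<q^m$.

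We take $E>\inf V$. The potentials are convex, so $M$ is convex. Either $n=m$, or we remove the centre of mass by setting $\sum q^i=\sum p_i=0$, and then $n=m-1$.

**Lemma 2.** *For these systems with $n\ge3$, a tensor representing $L$ has size $N=rm$ for some integer $r$, and $\det(\lambda-\mathcal L)^2=(f_+f_-)^r$.*

*Proof.* Fix $q$ and put $G=\det(\lambda-\mathcal L)$. The product $f_+f_-$ is a polynomial in $(\lambda,p)$. The remainder of $(f_+f_-)^N$ on division by $G$ vanishes for real $p$, and hence identically.

The complex cone $Z=\{\mu^2=0\}\subset\mathbb C^n$ is irreducible and spans $\mathbb C^n$. Take a point of $Z$ with distinct components $p_i$, and work near it on the double cover where $\mu$ is a coordinate. The eigenvalues of $L_+$ are holomorphic there:

$$\lambda_i(\mu)=p_i+\mu^2\sum_{j\ne i}\frac{|K_{ij}|^2}{p_i-p_j}+O(\mu^3).$$

Thus $G=\prod_i(\lambda-\lambda_i(\mu))^{s_i}(\lambda-\lambda_i(-\mu))^{t_i}$ for some integers $s_i,t_i\ge0$. With $r_i=s_i+t_i$,

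$$\operatorname{Tr}\mathcal L-\sum_ir_ip_i=\mu^2\sum_{i<j}\frac{(r_i-r_j)|K_{ij}|^2}{p_i-p_j}+O(\mu^3).$$

The left side is linear and vanishes on an open part of $Z$, so it is zero. The sum on the right therefore vanishes on $Z$.

Each hyperplane $p_i=p_j$ contains a point of $Z$ at which no other two components coincide. For $n\ge4$, its intersection with $Z$ is irreducible and spans it. For $n=3$, the intersection consists of two non-real lines, whereas the other hyperplanes cut it in real lines. Approaching such a point gives $r_i=r_j$ whenever $K_{ij}\ne0$.

The interaction graph is connected, so all $r_i$ equal one integer $r$. Multiplying $G$ by its image under $\mu\mapsto-\mu$, which is $G$ itself, finishes the proof. ∎

### 4.1. The periodic Toda lattice

Let $m$ be odd. Expanding the determinants gives $f_+-f_-=-4\mu^m$, so $L_+$ and $L_-$ have no common eigenvalue for real $p\ne0$.

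Deleting the last row and column of $L_\pm$ leaves two tridiagonal matrices that are conjugate under $\operatorname{diag}((-1)^i)$. Their common eigenvalues interlace those of both $L_+$ and $L_-$. The middle eigenvalues of $L_+$ and $L_-$ are therefore the two middle roots of $f_+f_-$, and they are distinct. So a gap always separates the upper $m$ roots from the lower $m$.

Let $\mathcal L$ represent $L$, and fix any $q$. By Lemma 2, the upper and lower halves of its spectrum give a splitting as in Lemma 1, with $\nu=0$. Hence $2^{\lfloor n/2\rfloor}$ divides $N=rm$. Since $m$ is odd, it divides $r$. Conversely, direct sums of (3) give every such $N$.

**Theorem 3.** *Let $n\ge3$, and let $m$ be the odd member of $\{n,n+1\}$. On any nonempty open subset of the Jacobi geometry of the $m$-particle periodic Toda lattice with $n$ degrees of freedom, the sizes of the linear Lax tensors representing $L$ are exactly the positive multiples of $m2^{\lfloor n/2\rfloor}$.*

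Thus Theorem 1 is optimal in every dimension $n\ge3$, even among local tensors that are not self-adjoint.

### 4.2. The open Toda lattice and the Calogero–Moser system

Let $m=n\ge3$. Here $f_+=f_-=:f$, by conjugation with $\varepsilon=\operatorname{diag}((-1)^i)$ for Toda and by transposition for Calogero–Moser. A tensor representing $L$ therefore has size $rn$ and characteristic polynomial $f^r$.

The roots of $f$ are simple for real $p\ne0$. For Toda, this is because $L_+$ is tridiagonal with nonzero off-diagonal entries. For Calogero–Moser we use

$$[\operatorname{diag}q,L_+]=i\mu(ee^T-1),\qquad e=(1,\dots,1)^T.$$

A multiple eigenvalue would have an eigenvector $v\perp e$. The expectation value of this identity in $v$ would give $0=-i\mu|v|^2$.

If $N=n$, the ordered eigenlines thus satisfy the hypotheses of Lemma 1(c), which excludes $n\ge5$.

Real tensors of size $n$ are also excluded for $n=3,4$. Their eigenlines would be trivial real bundles on $S^{n-1}$. Each opposite pair would descend to the sum of the trivial and tautological line bundles on $\mathbb{RP}^{n-1}$. The trivial bundle $\mathbb R^n$ would then have total Stiefel–Whitney class $1+w$ or $(1+w)^2$, where $w$ generates $H^1(\mathbb{RP}^{n-1};\mathbb Z_2)$. Neither equals $1$.

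Now let $\mathcal L$ be self-adjoint, defined on all of $M$, and represent $L$. Fix $q^1-q^2$ so that

$$c=\frac{|K_{12}|^2}{2(E-|K_{12}|^2)}\in(0,1),$$

and separate the other particles so that all remaining interactions tend to zero. In orthonormal frames the matrices $\mathcal L^\alpha$ are Hermitian with bounded spectra. A subsequence therefore converges to a Hermitian matrix $\mathcal L_\infty(p)$, linear in $p$. Its eigenvalues, each repeated $r$ times, are

$$p_3,\dots,p_n,\qquad \tfrac12(p_1+p_2)\pm\rho,\qquad \rho^2=\tfrac14(p_1-p_2)^2+c\sum_ip_i^2 .$$

For $j\ge3$, the eigenvalue $p_j$ is strictly the largest near the coordinate vector $e_j$, because $c<1$. Let $W_j$ be its $r$-dimensional eigenspace at $e_j$. For $v\in W_j$, the linear function $\langle v,(p_j-\mathcal L_\infty(p))v\rangle$ is nonnegative near $e_j$ and zero at $e_j$. It therefore vanishes identically. Semidefiniteness gives $\mathcal L_\infty(p)v=p_jv$ near $e_j$, and linearity extends this to all $p$.

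The spaces $W_3,\dots,W_n$ are thus invariant and mutually orthogonal. On their orthogonal complement, which has dimension $2r$,

$$\big(\mathcal L_\infty(p)-\tfrac12(p_1+p_2)\big)^2=\rho^2.$$

Since $\rho^2$ is positive definite, this complement is a module for the complex Clifford algebra with $n$ generators. Hence $2^{\lfloor n/2\rfloor}$ divides $2r$.

Theorem 1 supplies upper bounds. For Toda we have $A^\alpha=0$, and $\varepsilon$ anticommutes with $K$ and $D$, so the halving applies when $n$ is even.

**Theorem 4.** *For the open Toda and Calogero–Moser systems with $n\ge3$ particles, the least size $N_0$ of a self-adjoint linear Lax tensor on $M$ representing $L$ satisfies*

$$n2^{\lfloor n/2\rfloor-1}\le N_0\le n2^{\lfloor n/2\rfloor}.$$

*The lower bound is attained for the Toda lattice with $n$ even. Even locally, no complex tensor of size $n$ represents $L$ when $n\ge5$, and no real one does when $n\ge3$.*

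### 4.3. Three particles

For $n=m=3$ the lower bound is $3$, and we now show that it is attained. We treat all three systems together. Put

$$b=(|K_{23}|^2,|K_{13}|^2,|K_{12}|^2),\qquad x_i=\lambda-p_i,\qquad y=\sum b_ix_i.$$

Then $b_1,b_3>0$, and $b_2$ vanishes only for the open Toda lattice. The conserved polynomial to be realised is

$$f=\tfrac12(f_++f_-)=x_1x_2x_3-\mu^2y .$$

In the periodic case $f_\pm=f\mp2\mu^3$, so $f$ carries the same invariants as $f_\pm$.

This $f$ is the characteristic polynomial of a Hermitian matrix $J$. We take $J=L_+$, except that in the periodic case the entries $(3,1)$ and $(1,3)$ are multiplied by $i$ and $-i$. The spectrum of $J$ is simple for real $p\ne0$. Indeed, if $\lambda-J$ had rank one, the two nonzero entries $J_{12},J_{23}$ would force $J_{12}J_{23}J_{31}$ to be real and nonzero. But its real part is zero.

Let $P=\frac13\sum p_i$, $\xi_i=p_i-P$ and $\lambda'=\lambda-P$. Then $(x_1,x_2,x_3,P)$ are linear coordinates on the space of $(\lambda,p)$, and

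$$f=f_0-3\Omega^{-2}P^2y,\qquad f_0=x_1x_2x_3-\Omega^{-2}|\xi|^2y .$$

**The plane cubic.** The curve $f_0=0$ is smooth. Its real points are smooth because $J$ has simple spectrum. A conjugate pair of singular points would force the real line through them to be a component. On that line we would have $x_1x_2x_3=\Omega^{-2}|\xi|^2y$. The left side is a product of real linear forms and $|\xi|^2$ is definite, so both sides would vanish. Then $y$ would be proportional to some $x_i$, which is false.

The Helton–Vinnikov theorem [15] states that a real ternary form, monic and real-rooted in $\lambda'$, is the determinant of

$$\Lambda=\lambda'-S(\xi)$$

for some real symmetric $S$ linear in $\xi$. We apply it to $f_0$, and we need $S$ to be smooth in $q$.

The map $S\mapsto\det\Lambda$ is proper, since the cubic determines $\operatorname{Tr}S(\xi)^2$. It is also a submersion over smooth cubics. To see this, note that $\operatorname{coker}\Lambda$ is a line bundle of degree three on a curve of genus one [16]. The kernel vector $v$ of $\Lambda$ gives its complete linear system, so the image of $v$ is a plane cubic and lies on no conic. On the curve, $\operatorname{adj}\Lambda$ is proportional to $vv^T$. The six cofactors of $\Lambda$ are therefore independent and span all quadratic forms. Consequently the variations $\operatorname{Tr}(\operatorname{adj}\Lambda\,\delta S)$ give every cubic without a $\lambda'^3$ term.

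By Ehresmann's theorem, the map is a fibre bundle over the open set of smooth cubics with simple real roots. Since $M$ is convex, $S$ can be chosen smoothly on $M$.

**The first Lax matrix.** The points $z_1=(0,b_3,-b_2)$ and $z_2=(b_3,0,-b_1)$ of $x$-space span the plane $y=0$, and $f_0$ vanishes at both. The matrix $\Lambda(z_i)$ has the same eigenvalues as $\lambda'-J$ at $x=z_i$, $P=0$. The latter has rank two. It is indefinite, because its $i$th row is nonzero and has a zero diagonal entry.

Each quadratic form $\omega\mapsto\omega^T\Lambda(z_i)\omega$ is therefore a product of two independent real linear forms, which can be chosen smoothly on $M$. The two quadratic forms share neither a factor nor a kernel vector. Otherwise $f_0=\det\Lambda$ would vanish on all of $y=0$.

Choose one factor of each, and let $\omega\ne0$ be a real vector annihilated by both. The linear form $\omega^T\Lambda\omega$ vanishes at $z_1$ and $z_2$, so it is a multiple of $y$. Comparing coefficients of $\lambda'$, we see that the normalisation $|\omega|^2=3V/\Omega^2$ gives $\omega^T\Lambda\omega=3\Omega^{-2}y$.

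For the open Toda lattice we make a particular choice. There $df_0$ at $z_1$ is proportional to $dy$, so the kernel vector $v_1$ of $\Lambda(z_1)$ satisfies $v_1^T\Lambda(z_2)v_1=0$. Exactly one factor of the second quadratic form vanishes on $v_1$, and we choose the other. This choice is continuous in $q$, and it ensures that $\Lambda(z_1)\omega\ne0$.

Let $[\omega]$ be the antisymmetric matrix of the cross product with $\omega$, and define the Hermitian matrix

$$\mathcal L=P+S(\xi)+iP[\omega].\tag{6}$$

The identity $\det(\Lambda+[w])=\det\Lambda+w^T\Lambda w$ gives $\det(\lambda-\mathcal L)=f$.

**The corank.** We claim that $\lambda-\mathcal L$ has corank one at every point of the complex surface $X=\{f=0\}\subset\mathbb P^3$. At a point of higher corank, $df=0$. Smoothness of the plane cubic forces $P\ne0$. Then $\partial_Pf=0$ gives $y=0$, and so

$$x_1x_2x_3=0,\qquad (x_2x_3,\,x_1x_3,\,x_1x_2)=\mu^2b .$$

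The vector on the left has at most one nonzero entry, while $b$ has at least two. Hence $\mu^2=0$ and at most one $x_i$ is nonzero. Also $x\neq0$, since $\mu^2=0$ and $P\ne0$. Together with $y=0$, this leaves only the open Toda lattice, with $x$ a nonzero multiple of $z_1$.

Suppose that $\lambda-\mathcal L=uv^T$ at such a point. The antisymmetric part shows that $\omega$ is proportional to $u\times v$. The symmetric part, a nonzero multiple of $\Lambda(z_1)$, annihilates $u\times v$. This contradicts our choice of $\omega$.

**The second Lax matrix.** We use a cohomological argument in the spirit of Griffiths [17]. Fix $q$. By the claim, the sheaf $\mathcal M$ in

$$0\to\mathcal O(-1)^3\xrightarrow{\ \lambda-\mathcal L\ }\mathcal O^3\to\mathcal M\to0$$

is a line bundle on $X$. The matrix $R=\dot{\mathcal L}$ is quadratic in $p$, and conservation of $f$ gives $\operatorname{Tr}(\operatorname{adj}(\lambda-\mathcal L)R)=0$.

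This says that the map $\mathcal O_X(-1)^3\to\mathcal M(1)$ induced by $R$ kills the kernel of $\lambda-\mathcal L$. It therefore descends to the image of $\lambda-\mathcal L$ in $\mathcal O_X^3$. It extends to all of $\mathcal O_X^3$, because

$$\operatorname{Ext}^1_X(\mathcal M,\mathcal M(1))=H^1(X,\mathcal O_X(1))=0.$$

Since $H^1(\mathbb P^3,\mathcal O)=0$, the extension lifts to a matrix $B$ linear in $(\lambda,p)$. Hence

$$R=B(\lambda-\mathcal L)+(\lambda-\mathcal L)B'$$

with $B'$ also linear. Write $B=\lambda B_1+B_0$, and similarly for $B'$. The powers $\lambda^2$ and $\lambda$ give $B_1'=-B_1$ and $B_0'=-B_0-[\mathcal L,B_1]$. The constant term is then

$$R=[\mathcal L,\mathcal A],\qquad \mathcal A=B_0+\mathcal LB_1,$$

and $\mathcal A$ is linear in $p$.

It remains to choose $\mathcal A$ smoothly in $q$. A matrix linear in $p$ that commutes with $\mathcal L$ acts on $\mathcal M$ by a section $a\lambda+\ell(p)$ of $\mathcal O_X(1)$. By the exact sequence, it differs from $a\lambda+\ell(p)$ by $\lambda-\mathcal L$ times a constant matrix. Comparing coefficients of $\lambda$ shows that it equals $a\mathcal L+\ell(p)$. The linear system for $\mathcal A$ thus has a four-dimensional kernel at every $q$. Its rank is constant, so its solution of least norm is smooth.

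**Theorem 5.** *For each of the three systems with $n=m=3$, formula (6) defines a self-adjoint linear Lax tensor of size $3$ on all of $M$, with characteristic polynomial $\frac12(f_++f_-)$. Together with Theorem 4, this shows that for the open Toda and Calogero–Moser systems with $n\ge3$, a self-adjoint tensor of size $n$ representing $L$ exists on $M$ if and only if $n=3$.*

## 5. Four-dimensional spacetimes

The integrable spacetimes of [3] have metric $-(dq^0)^2+g$, where $g$ is one of the three-particle Jacobi metrics above. Following [2], we extend the Lax pair by a block:

$${}^{(4)}\mathcal L=p_0\oplus\mathcal L,\qquad {}^{(4)}\mathcal A=0\oplus\mathcal A.$$

With $\mathcal L$ given by (6), an orthonormal frame turns ${}^{(4)}\mathcal L$ into a single complex tensor $L^\alpha{}_\beta{}^\gamma$ satisfying the original equation of [1]. Its eigenvalues are $p_0$ and the roots of $f$. These spacetimes therefore need neither a square root nor a second dynamical tensor.

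A related family has real Lax tensors. Let $g_0$ be the Jacobi metric on the plane $\sum q^i=0$. Its geodesic flow is the restriction of that of $g$ to $\sum q^i=0$, $P=0$. There $\mathcal L=S(\xi)$ is real, so $\mathcal A$ may be replaced by its real part. The spacetime

$$ds^2=-(dq^0)^2+dw^2+g_0$$

has the real linear Lax tensor $p_0\oplus(p_w+S(\xi))$ on its tangent bundle. The Gaussian curvature of $g_0$ is

$$\kappa=\frac1{2\Omega^2}\left(\frac{\Delta V}{E-V}+\frac{|\nabla V|^2}{(E-V)^2}\right)>0,$$

because $\Delta V>0$ for all three potentials. In an orthonormal frame the Einstein tensor is $\operatorname{diag}(\kappa,-\kappa,0,0)$, that of a cloud of strings. The weak, strong and dominant energy conditions hold at every point. As in [3], the metric degenerates at $V=E$.

## 6. Discussion

We have given a recipe that turns any Lax pair of the form (1) into one linear Lax tensor of the Jacobi geometry. The cost is a factor $2^{\lfloor n/2\rfloor}$ in size, and the periodic Toda lattice shows that no general spectrum-preserving recipe can pay less. For the open Toda and Calogero–Moser systems with $n\ge5$, the square root in [3] is unavoidable if both the size $n$ and the spectrum are to be kept. For three particles it can be avoided.

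Two questions about these examples remain undecided. The first is the exact value of $N_0$ in Theorem 4 for open Toda chains of odd length $n\ge5$ and for Calogero–Moser systems with $n\ge4$. The second is whether, for $n=4$, there is a complex tensor of size four that represents $L$ and is not self-adjoint.
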